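\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{amsrefs}

\title{On the Duflo isomorphism for family algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollaryintro}[theoremintro]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{abstract}
Kirillov attached a classical and a quantum family algebra to every irreducible representation of a complex semisimple Lie algebra. For the trivial representation, the Duflo isomorphism identifies them. We determine all the representations for which the two algebras are isomorphic. For a simple Lie algebra, these are the trivial and minuscule representations, the symmetric square of the standard representation of $\mathfrak{sl}_{n+1}$ and its dual, the vector representation of $\mathfrak{so}_{2n+1}$, the third fundamental representation of $\mathfrak{sp}_6$ and the seven-dimensional representation of $G_2$. In every other case the centers are not isomorphic, and the formal deformation relating the two algebras is nontrivial.
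\end{abstract}

\maketitle

\section*{Introduction}

Duflo's theorem \cite{Duflo} identifies the invariants in the symmetric algebra of a finite-dimensional Lie algebra $\g$ with the center $\mathcal{Z}(\g)$ of its enveloping algebra. When $\g$ is complex semisimple, Kirillov \cites{Kirillov1,Kirillov2} generalized both sides. To the irreducible representation $V$ of highest weight $\lambda$, he attached the \textit{classical and quantum family algebras}
\[
C_\lambda=(\End V\otimes S(\g))^{\g},\qquad Q_\lambda=(\End V\otimes U(\g))^{\g}.
\]
The second one is filtered, and the first one is its associated graded. In Higson's work on the Mackey analogy \cite{Higson}, they appear as the spherical Hecke algebras of the Cartan motion group of a complex semisimple group and of the group itself. Higson studied generalized Harish-Chandra homomorphisms on both algebras and asked for a quantization map $C_\lambda\to Q_\lambda$ intertwining them. Wei \cite{Wei} then proved that the deformation from $C_\lambda$ to $Q_\lambda$ is always trivial to first order, and stated as an open problem the extension of Duflo's theorem to family algebras.

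The closest results that we know of are due to Hausel \cite{Hausel}*{\S4.1}. He showed that the Duflo isomorphism extends to an isomorphism $C_\lambda\to Q_\lambda$ when $\lambda$ is minuscule, and observed that it does not extend for the vector representation of $\mathfrak{so}_{2n+1}$. Here we decide, for all $\g$ and $\lambda$, whether $C_\lambda$ and $Q_\lambda$ are isomorphic, with or without a condition on $\mathcal{Z}(\g)$.

The answer involves a short list. A weight is \textit{minuscule} if its pairing with every coroot is $0$ or $\pm1$; in particular we count $0$ as minuscule. For $\g$ simple, with fundamental weights numbered as in \cite{Bourbaki}, we call $\lambda$ \textit{nodal} if $(\g,\lambda)$ is one of
\begin{equation}\label{list}
(A_n,2\omega_1),\quad (A_n,2\omega_n),\quad (B_n,\omega_1),\quad (C_3,\omega_3),\quad (G_2,\omega_1),
\end{equation}
where $n\geq1$ in type $A$ and $n\geq 2$ in type $B$. Let $\h$ be a Cartan subalgebra of $\g$, and let $\gamma^0:C_\lambda\to S(\h)$ and $\gamma:Q_\lambda\to S(\h)$ be the generalized Harish-Chandra homomorphisms, normalized as in Definition \ref{def_gamma}.

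\begin{theoremintro}\label{main}
Let $\g$ be a complex semisimple Lie algebra and let $\lambda$ be a dominant integral weight. The following are equivalent:
\begin{enumerate}
\item the $\C$-algebras $C_\lambda$ and $Q_\lambda$ are isomorphic;
\item their centers are isomorphic;
\item there is an algebra isomorphism $\Theta:C_\lambda\to Q_\lambda$ such that $\gamma\circ\Theta=\gamma^0$ and every homogeneous element $\phi$ is the principal symbol of $\Theta(\phi)$;
\item the component of $\lambda$ on each simple ideal of $\g$ is minuscule or nodal.
\end{enumerate}
\end{theoremintro}

For a nodal weight, both algebras are isomorphic to $\C[z_1,\dots,z_{r-1},u,v]/(uv)$, where $r$ is the rank of $\g$; this explains the name. Theorem \ref{main} also says exactly when Higson's quantization map can be multiplicative. Higson's question makes sense for linear maps as well, and we do not look for a formula for such a map in the remaining cases.

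The proof compares the singularities of the two centers. They have the same normalization, which is a disjoint union of affine spaces indexed by the dominant weights of $V$. On the classical side, the conductor vanishes along root hyperplanes, to an order that grows with the length of the strings of weights. On the quantum side, each of these multiple hyperplanes is replaced by parallel simple ones. This separates the centers as soon as some string has four weights. For shorter strings the difference appears in codimension two: for the adjoint representation of $\mathfrak{sl}_3$, a cuspidal cubic is replaced by a nodal cubic. The main external ingredient is the restriction theorem of Khoroshkin--Nazarov--Vinberg \cite{KNV}.

Our first consequence shows that Wei's first-order triviality extends to all orders only in the cases listed above. The symmetrization map transports the product of $Q_\lambda$ to a product $\sum_{k\geq0} m_k$ on $C_\lambda$, where $m_k$ lowers degrees by $k$. The formal deformation studied in \cite{Wei} is $\sum_{k\geq 0}\hbar^km_k$.

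\begin{corollaryintro}\label{cor_formal}
The conditions of Theorem \ref{main} are equivalent to each of the following: the formal deformation $\sum_k\hbar^km_k$ of $C_\lambda$ is trivial; $C_\lambda$ and $Q_\lambda$ are Morita equivalent over $\C$; they are derived equivalent over $\C$.
\end{corollaryintro}

We also obtain the converse of Hausel's result. It explains why his observation on $\mathfrak{so}_{2n+1}$ is consistent with Theorem \ref{main}.

\begin{corollaryintro}\label{cor_center}
There is an algebra isomorphism $C_\lambda\to Q_\lambda$ mapping $S(\g)^\g$ onto $\mathcal{Z}(\g)$ if and only if $\lambda$ is minuscule.
\end{corollaryintro}

Section \ref{sec1} realizes both family algebras by matrix-valued polynomials on $\h^*$ and identifies the normalization of their centers. In Section \ref{sec2} we bound the two conductors and study their singularities. In Section \ref{sec3} we construct the isomorphisms and prove the statements above. Two elementary lemmas, one on root systems and one on formal deformations, are postponed to Appendices \ref{appA} and \ref{appB}.

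\section{Family algebras and their centers}\label{sec1}

After fixing notation (Subsection \ref{conventions}), we embed the classical and quantum family algebras in a common algebra (Subsections \ref{restriction} and \ref{HC}) and compare their centers there (Subsection \ref{normalization}). These constructions are standard; see \cites{Higson,Kirillov1,KNV}.

\subsection{Conventions on roots and weights}\label{conventions}

Let $\g=\n^-\oplus\h\oplus\n$ be a triangular decomposition. We write $\Phi\supset\Phi^+$ for the roots and the positive roots, $W$ for the Weyl group and $\rho$ for the half sum of $\Phi^+$. For each root $\alpha$ we fix a root vector $X_\alpha$. We view $S=S(\h)$ as the algebra of polynomial functions on $\h^*$, so that a coroot $\alpha^\vee$ is a linear form. We put $R=S^W$ and denote by $L$ the fraction field of $S$. Both $S(\g)^\g$ and $\mathcal{Z}(\g)$ are identified with $R$, by the Chevalley and Harish-Chandra isomorphisms.

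A \textbf{Levi subsystem} is the intersection $\Psi$ of $\Phi$ with a linear subspace; its Weyl group is $W(\Psi)$. The stabilizer of $\nu\in\h^*$ in $W$ is denoted by $W_\nu$. The pointwise stabilizer of any subset of $\h^*$ is generated by reflections \cite{Bourbaki}*{Ch.~V, \S3.3}, so $S^{W_\nu}$ is a polynomial algebra.

\begin{convention}
The weight $\lambda$ is fixed, and we write $C$ and $Q$ for $C_\lambda$ and $Q_\lambda$. Their centers are $Z_C$ and $Z_Q$. The set of weights of $V$ is $\Pi$, and the weight spaces are $V_\nu$. An \textbf{$\alpha$-string} is a set $\Pi\cap(\nu+\Z\alpha)$ with $\nu\in\Pi$.
\end{convention}

Let $E=\prod_{\nu\in\Pi}\End V_\nu$. The center of $E\otimes S$ is $S^\Pi$, and we consider its subalgebra
\[
\F=\{(f_\nu)_{\nu\in\Pi}\in S^\Pi : f_{w\nu}(wx)=f_\nu(x)\text{ for all } w\in W,\ \nu\in\Pi,\ x\in\h^*\}.
\]
It is the product of the algebras $S^{W_\nu}$, for $\nu$ ranging over the dominant elements of $\Pi$. In particular $\F$ is normal, and it is a finite $R$-module of rank $|\Pi|$.

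\subsection{Restriction to a Cartan subalgebra}\label{restriction}

The elements of $C$ are the equivariant polynomial maps $\g^*\to\End V$. Restricting them to $\h^*$ gives a homomorphism of graded $R$-algebras
\[
c=(c_\nu)_{\nu\in\Pi}:C\longrightarrow E\otimes S.
\]

\begin{theorem}[Khoroshkin--Nazarov--Vinberg \cite{KNV}*{Theorem 2}]\label{KNV}
The map $c$ is injective. Its image consists of the $W$-invariant elements $\phi$ such that $(\ad X_\alpha)^j\phi$ is divisible by $(\alpha^\vee)^j$ in $\End V\otimes S$, for all $\alpha\in\Phi$ and $j\geq0$.
\end{theorem}

In \cite{KNV}, the condition is that the component of $\phi$ in the $(2j+1)$-dimensional isotypic part of $\End V$, for the $\mathfrak{sl}_2$ attached to a simple root $\alpha$, be divisible by $(\alpha^\vee)^j$. The two forms are equivalent: $\phi$ is $W$-invariant, and on the zero weight space of a $(2k+1)$-dimensional irreducible module, $X_\alpha^j$ is injective for $j\leq k$ and zero for $j>k$.

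\begin{lemma}\label{generic_C}
The map $c$ induces an isomorphism $C\otimes_RL\to E\otimes L$.
\end{lemma}

\begin{proof}
Let $\delta=\prod_{\alpha\in\Phi}\alpha^\vee\in R$. By Theorem \ref{KNV}, $c(C)$ contains $\delta^N(E\otimes S)^W$ for $N$ large. This space spans $E\otimes L$ over $L$, by Galois descent. On the other hand, $C$ is a free graded $R$-module of rank $\dim E$ by Kostant's theorem \cite{Kostant63}.
\end{proof}

For $f\in S^\Pi$ and $\mu,\mu+j\alpha\in\Pi$ with $j\geq 0$, consider the finite difference
\[
(\Delta_\alpha^jf)_\mu=\sum_{i=0}^j(-1)^{j-i}\binom{j}{i}f_{\mu+i\alpha}.
\]

\begin{proposition}\label{center_C}
The map $c$ identifies $Z_C$ with the set of $f\in\F$ such that $(\alpha^\vee)^j$ divides $(\Delta^j_\alpha f)_\mu$ whenever $\alpha\in\Phi$, $j\geq0$ and $\mu,\mu+j\alpha\in\Pi$.
\end{proposition}

\begin{proof}
By Lemma \ref{generic_C}, $c(Z_C)=c(C)\cap S^\Pi$. An element $f$ of $S^\Pi$ is $W$-invariant exactly when it lies in $\F$. On $V_\mu$, the operator $(\ad X_\alpha)^jf$ equals $(-1)^j(\Delta_\alpha^jf)_\mu X_\alpha^j$ if $\mu+j\alpha\in\Pi$, and vanishes otherwise. In the first case $X_\alpha^j$ is nonzero on $V_\mu$, since every $\alpha$-string is the set of weights of an irreducible $\mathfrak{sl}_2$-submodule of $V$. It remains to apply Theorem \ref{KNV}.
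\end{proof}

\subsection{Harish-Chandra homomorphisms}\label{HC}

We turn to the quantum counterpart of $c$. Let $M=U(\g)/U(\g)\n$ be the universal Verma module, which is also a right $U(\h)$-module. The algebra $Q$ acts on $V\otimes M$ and commutes with the diagonal action of $\g$. Hence it acts on the coinvariants
\[
(V\otimes M)/\n^-(V\otimes M)\cong V\otimes U(\h).
\]
This action commutes with the diagonal action of $\h$ and with the right action of $U(\h)$, so it preserves each $V_\nu\otimes U(\h)$. We identify $U(\h)$ with $S$ by sending $H\in\h$ to the function $x\mapsto(x-\rho)(H)$, and obtain an algebra homomorphism
\[
q=(q_\nu)_{\nu\in\Pi}:Q\longrightarrow E\otimes S.
\]

\begin{definition}\label{def_gamma}
The \textbf{generalized Harish-Chandra homomorphisms} are $\gamma^0=c_\lambda$ and the map $\gamma$ given by $\gamma(a)(y)=q_\lambda(a)(y-\lambda/2)$, for $a\in Q$ and $y\in\h^*$.
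\end{definition}

Up to the choice of an origin in $\h^*$, these are the homomorphisms of \cite{Higson}. Every $z\in\mathcal{Z}(\g)$ gives two central elements of $Q$, namely $1\otimes z$ and the image $z'$ of $z$ under the diagonal map $U(\g)\to\End V\otimes U(\g)$. The elements $z'$ go back to Kostant \cite{Kostant75}. We regard $Q$ as an $R$-algebra through $z\mapsto1\otimes z$.

\begin{proposition}\label{properties_q}
The map $q$ has the following properties.
\begin{enumerate}
\item If $a\in Q$ has order at most $k$ and symbol $\phi$ in degree $k$, then $q(a)-c(\phi)$ has degree less than $k$. In particular $q$ is injective.
\item If $z\in\mathcal{Z}(\g)$ corresponds to $f\in R$, then $q_\nu(1\otimes z)(x)=f(x)$ and $q_\nu(z')(x)=f(x+\nu)$.
\item The map $q$ induces an isomorphism $Q\otimes_RL\to E\otimes L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a$ in a Poincar\'e--Birkhoff--Witt basis of $U(\n^-)U(\h)U(\n)$. Factors from $\n$ kill $1\in M$. In the coinvariants, factors from $\n^-$ can be moved to $V$, which lowers the degree. This proves \textit{(1)}.

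The first formula of \textit{(2)} is the definition of the Harish-Chandra isomorphism. For the second, recall that $z$ is congruent modulo $\n^-U(\g)$ to its projection on $U(\h)$. It therefore acts on $\n^-$-coinvariants of weight $\mu$ by $f(\mu+\rho)$, and here $\mu=x-\rho+\nu$.

Finally, lift a homogeneous $R$-basis $(\phi_i)$ of $C$ to elements $(a_i)$ of $Q$. These form an $R$-basis of $Q$. By \textit{(1)}, the determinant of the $q(a_i)$ in a basis of $E$ has as leading term the determinant of the $c(\phi_i)$, which is nonzero by Lemma \ref{generic_C}.
\end{proof}

From now on we use $c$ and $q$ to view $C$ and $Q$ as subalgebras of $E\otimes S$.

\subsection{The common normalization}\label{normalization}

Let $B\subset Z_Q$ be the subalgebra generated by all the elements $1\otimes z$ and $z'$.

\begin{proposition}\label{common}
We have $B\subset Z_Q\subset\F$, and $\F$ is the normalization of each of the algebras $B$, $Z_Q$ and $Z_C$.
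\end{proposition}

\begin{proof}
By Proposition \ref{properties_q}\textit{(3)}, $Z_Q$ is contained in $S^\Pi$ and has rank at most $|\Pi|$ over $R$. By Proposition \ref{properties_q}\textit{(2)}, $B$ is contained in $\F$. The Casimir element shows that $B$ contains the family of functions $x\mapsto(x+\nu\,|\,x+\nu)$, which are pairwise distinct. Hence $B$ spans $L^\Pi$ over $L$ and has rank $|\Pi|$. It follows that every element of $Z_Q$ has a multiple in $B$ by a nonzero element of $R$, and so lies in $\F$.

By Proposition \ref{center_C}, $Z_C$ contains $\delta^N\F$ for $N$ large. Thus the three algebras contain $R$ and have the same rank over $R$ as $\F$, which is normal and finite over~$R$.
\end{proof}

\section{The conductors of the two centers}\label{sec2}

Proposition \ref{common} reduces the comparison of $Z_C$ and $Z_Q$ to the way they sit inside $\F$. We measure this by a divisor (Subsection \ref{divisors}), which we bound from below for $Z_C$ (Subsection \ref{classical}) and from above for $Z_Q$ (Subsection \ref{quantum}). We then examine the singularities of these bounds (Subsection \ref{singularities}).

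\subsection{Conductor divisors}\label{divisors}

Let $Y$ be the smooth variety $\operatorname{Spec}\F$. Thus
\[
Y=(\h^*\times\Pi)/W=\bigsqcup_{\nu\in\Pi\text{ dominant}}\h^*/W_\nu.
\]
Let $Z$ be one of the algebras $B$, $Z_Q$, $Z_C$. Its \textbf{conductor} is the largest ideal of $\F$ contained in $Z$. For $\nu\in\Pi$, the $\nu$-components of the elements of the conductor form a nonzero ideal of $S^{W_\nu}$, and we denote by $d_\nu(Z)$ its greatest common divisor. These polynomials define an effective divisor $D(Z)$ on $Y$. Since $\F$ is the normalization of $Z$, the pair $(Y,D(Z))$ depends, up to isomorphism, only on the $\C$-algebra $Z$.

For $\nu\in\Pi$ and $\alpha\in\Phi^+$, let $N(\nu,\alpha)$ be the set of integers $k$ such that $\nu+k\alpha$ lies in $\Pi\setminus\{\nu,s_\alpha\nu\}$. We define
\begin{equation}\label{def_e}
e_\nu(x)=\prod_{\alpha\in\Phi^+}\ \prod_{k\in N(\nu,\alpha)}\big(\alpha^\vee(x+\nu)+k\big),\qquad
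e^0_\nu(x)=\prod_{\alpha\in\Phi^+}\alpha^\vee(x)^{|N(\nu,\alpha)|}.
\end{equation}
The factors of $e_\nu$ define distinct hyperplanes, so $e_\nu$ is squarefree. The group $W_\nu$ permutes these hyperplanes, and none of them contains $0$. Hence $e_\nu$ is $W_\nu$-invariant, and so is its leading term $e_\nu^0$.

\subsection{The classical conductor}\label{classical}

The lower bound comes from interpolation along strings.

\begin{proposition}\label{lower}
For every $\nu\in\Pi$, the polynomial $e^0_\nu$ divides $d_\nu(Z_C)$.
\end{proposition}

\begin{proof}
Let $f$ belong to the conductor of $Z_C$. After multiplying $f$ by an idempotent of $\F$, which does not change $f_\nu$, we may assume that $f_\mu=0$ for $\mu\notin W\nu$.

Fix $\alpha\in\Phi^+$ and let $\mu,\mu+\alpha,\dots,\mu+m\alpha$ be the $\alpha$-string through $\nu$. By Newton's formula, the polynomial
\[
P(T)=\sum_{j=0}^m(\Delta_\alpha^jf)_\mu\binom{T}{j}\in S[T]
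\]
satisfies $P(i)=f_{\mu+i\alpha}$ for $0\leq i\leq m$. By Proposition \ref{center_C}, its coefficient of $T^j$ is divisible by $(\alpha^\vee)^j$.

The only elements of the string having the same length as $\nu$ are $\nu$ and $s_\alpha\nu$. Hence $P$ vanishes at $n=|N(\nu,\alpha)|$ distinct integers, and is divisible by a monic polynomial of degree $n$ in $\Z[T]$. The coefficients of the quotient are linear combinations of the coefficients of $P$ of degree at least $n$. Therefore $(\alpha^\vee)^n$ divides $P$, and so it divides $f_\nu$. As the positive coroots are pairwise coprime in $S$, we conclude that $e_\nu^0$ divides $f_\nu$.
\end{proof}

\subsection{The quantum conductor}\label{quantum}

For the upper bound, the subalgebra $B$ suffices.

\begin{proposition}\label{upper}
For every $\nu\in\Pi$, the polynomial $d_\nu(Z_Q)$ divides $e_\nu$.
\end{proposition}

\begin{proof}
The conductor of $Z_Q$ contains that of $B$, so it is enough to show that $d_\nu(B)$ is a scalar multiple of $e_\nu$. By Proposition \ref{properties_q}\textit{(2)}, $B$ is the coordinate ring of the image of the finite morphism
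\[
\pi:Y\longrightarrow\h^*/W\times\h^*/W,\qquad[x,\nu]\longmapsto([x],[x+\nu]).
\]

\smallskip

\textit{Step 1: general points.} For $x\in\h^*$, let $W[x]$ be the group of those $w\in W$ for which $wx-x\in\Z\Phi$. Call $x$ general if every nontrivial element of $W[x]$ is a reflection; then $W[x]$ has order at most $2$. The other points form a countable union of affine subspaces of codimension at least $2$. Hence every hypersurface of $\h^*$ contains a general point. Conductors commute with completion, so it suffices to prove that, for $x_0$ general, $e_\nu$ generates the conductor of $B$ in the completed local ring of $Y$ at $p=[x_0,\nu]$.

Choose $\alpha\in\Phi^+$ with $W[x_0]\subset\{1,s_\alpha\}$, and put $a=\alpha^\vee(x_0)$ and $b=\alpha^\vee(x_0+\nu)$.

\smallskip

\textit{Step 2: the fiber of $\pi$ through $p$.} Every point of this fiber has the form $[x_0,\nu']$, with $x_0+\nu'=w(x_0+\nu)$ for some $w\in W$. Then $wx_0-x_0=\nu'-w\nu$ lies in $\Z\Phi$, so $w\in\{1,s_\alpha\}$ and $\nu'\in\{\nu,\nu-b\alpha\}$. If $ab=0$, both choices give the point $p$. Otherwise $x_0$ has trivial stabilizer, and they give distinct points provided that $\nu-b\alpha\in\Pi$. Thus the fiber has two points if $-b\in N(\nu,\alpha)$, and one point otherwise.

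A factor $\beta^\vee(x+\nu)+k$ of $e_\nu$ can vanish at $x_0$ only if $s_\beta\in W[x_0]$, that is, only if $\beta=\alpha$ and $k=-b$. So $e_\nu$ is a unit at $x_0$ when the fiber has one point. When it has two points, $e_\nu$ is a unit times $\ell(x)=\alpha^\vee(x-x_0)$.

\smallskip

\textit{Step 3: the case of one point.} The stabilizers of $x_0$ and of $x_0+\nu$ are subgroups of $\{1,s_\alpha\}$. Their intersection, which is the stabilizer of $(x_0,\nu)$, is therefore equal to one of them. Hence one of the two components of $\pi$ is \'etale at $p$. If the fiber is reduced to $p$, the finite morphism $\pi$ is then a closed immersion over a neighborhood of $\pi(p)$, and the conductor is the unit ideal at $p$.

\smallskip

\textit{Step 4: the case of two points.} Now $ab\neq0$, so the quotient map $\h^*\to\h^*/W$ is \'etale at $x_0$ and at $x_0+\nu$. We use it to identify the completion of the target of $\pi$ with that of $\h^*\times\h^*$ at $(x_0,x_0+\nu)$. The two branches of $\pi$ become the graphs of
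\[
x\longmapsto x+\nu\qquad\text{and}\qquad x\longmapsto s_\alpha(x+\nu-b\alpha)=x+\nu-\ell(x)\alpha .
\]
If $\mathcal{O}$ is the completed local ring of $\h^*$ at $x_0$, the completion of $B$ at $\pi(p)$ is thus
\[
\{(f,g)\in\mathcal{O}\times\mathcal{O}: f\equiv g \bmod\ell\}.
\]
Its conductor is $\ell\mathcal{O}\times\ell\mathcal{O}$, as required.
\end{proof}

\subsection{Singularities in codimension two}\label{singularities}

We can now tell the two divisors apart. This requires two definitions.

\begin{definition}
An effective divisor on a smooth variety is \textbf{tame} if, outside a closed subset of codimension at least $3$, it is reduced with normal crossings in the analytic sense.
\end{definition}

An effective divisor which is smaller than a tame divisor is tame.

\begin{definition}\label{def_bad}
A weight $\mu$ is \textbf{bad} if there is a Levi subsystem $\Psi$ of type $A_2$ or $B_2$ such that the orthogonal projection of $\mu$ on $\C\Psi$ is a long root of $\Psi$. All roots of $A_2$ count as long.
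\end{definition}

\begin{proposition}\label{classical_sing}
If $D(Z_C)$ is reduced, then every string has at most three elements. If $D(Z_C)$ is tame, then $\Pi$ contains no bad weight.
\end{proposition}

\begin{proof}
Let $\nu$ be an endpoint of an $\alpha$-string with at least four elements. Then $(\alpha^\vee)^2$ divides $e_\nu^0$. Since $s_\alpha\notin W_\nu$, the map $\h^*\to\h^*/W_\nu$ is \'etale at the generic point of the hyperplane $\alpha^\vee=0$. By Proposition \ref{lower}, $D(Z_C)$ is not reduced.

Next, let $\mu\in\Pi$ project to a long root $\theta$ of $\Psi$, as in Definition \ref{def_bad}. The weight $\nu=\mu-\theta$ lies in $\Pi$ and is orthogonal to $\Psi$. We claim that $\nu+\alpha\in\Pi$ for all $\alpha\in\Psi$. For long roots, this follows from $W(\Psi)$-invariance. In type $B_2$, take a short root $\beta$ with $\beta^\vee(\theta)=2$; then $\nu+(\theta-\beta)\in\Pi$ and $\theta-\beta$ is short, which gives the claim for short roots.

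Consequently $e_\nu^0$ is divisible by the discriminant $\prod_{\alpha\in\Psi\cap\Phi^+}(\alpha^\vee)^2$. At a generic point of $\Psi^\perp$, the map
\[
\Psi^\perp\times\C\Psi/W(\Psi)\longrightarrow\h^*/W_\nu
\]
is \'etale. In suitable coordinates $(p_1,p_2)$ on the plane $\C\Psi/W(\Psi)$, the discriminant is the cusp $4p_1^3+27p_2^2$ in type $A_2$, and the pair of tangent curves $p_2(p_1^2-4p_2)$ in type $B_2$. So $D(Z_C)$ fails to have normal crossings along a subvariety of codimension~$2$.
\end{proof}

\begin{proposition}\label{quantum_sing}
The divisor $D(Z_Q)$ is reduced. If every string has at most three elements, it is tame.
\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{upper}, since $e_\nu$ is squarefree. For the second, we show that the divisor of $e_\nu$ on $\h^*/W_\nu$ is tame. The hypothesis means that $|\alpha^\vee(\mu)|\leq2$ for all $\mu\in\Pi$ and $\alpha\in\Phi$. In the coordinate $y=x+\nu/2$, on which $W_\nu$ still acts linearly, Formula (\ref{def_e}) becomes
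\begin{equation}\label{short_e}
e_\nu=\prod_{\substack{\alpha\in\Phi^+\\ |\alpha^\vee(\nu)|=2}}\alpha^\vee(y)\ \prod_{\substack{\alpha\in\Phi^+,\ \alpha^\vee(\nu)=0\\ \nu+\alpha\in\Pi}}\big(\alpha^\vee(y)^2-1\big).
\end{equation}

\smallskip

\textit{Step 1: reduction to plane curves.} Let $y_0\in\h^*$, and let $\Psi$ be the smallest Levi subsystem containing all roots $\alpha$ with $\alpha^\vee(y_0)\in\{0,\pm1\}$. Outside a finite union of affine subspaces of codimension $3$, $\Psi$ has rank at most $2$. Let $\bar\nu$ be the projection of $\nu$ on $\C\Psi$. The stabilizer of $y_0$ in $W_\nu$ is generated by reflections, so it lies in $W(\Psi)_{\bar\nu}$. Hence
\[
\Psi^\perp\times\C\Psi/W(\Psi)_{\bar\nu}\longrightarrow\h^*/W_\nu
\]
is \'etale at the image of $y_0$. The factors of (\ref{short_e}) with $\alpha\notin\Psi$ are units at $y_0$. It is therefore enough to show that the product of the remaining factors defines a reduced divisor with normal crossings in $\C\Psi/W(\Psi)_{\bar\nu}$.

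This is clear if $\Psi$ has rank at most $1$, or has type $A_1\times A_1$. In the other cases we may take $\bar\nu$ dominant. Its pairings with the coroots of $\Psi$ are at most $2$. A root $\alpha\in\Psi$ can contribute to the second product of (\ref{short_e}) only if $\alpha^\vee(\bar\nu)=0$ and the pairings of $\bar\nu+\alpha$ are at most $2$ in absolute value. We include all such roots, which can only enlarge the divisor.

\smallskip

\textit{Step 2: type $A_2$.} We use coordinates with $y_1+y_2+y_3=0$, so that the coroots are the $y_i-y_j$. Up to the diagram automorphism, the nonzero possibilities for $\bar\nu$ are as follows.
\[
\begin{array}{lll}
\bar\nu&\text{equation}&\text{coordinates on the quotient}\\[2pt]
\omega_1&(y_2-y_3)^2-1& y_1,\ (y_2-y_3)^2\\
2\omega_1&(y_1-y_2)(y_1-y_3)=\tfrac14\big(9y_1^2-(y_2-y_3)^2\big)& y_1,\ (y_2-y_3)^2\\
\omega_1+\omega_2&y_1-y_3& y_1,\ y_3
\end{array}
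\]
These three curves are smooth. For $\bar\nu=0$, the curve is the image of the line $y=(s+\frac12,s-\frac12,-2s)$. In terms of the elementary symmetric functions of degrees $2$ and $3$, it is parametrized by
\[
s\longmapsto\big(-3s^2-\tfrac14,\ -2s(s^2-\tfrac14)\big).
\]
This map is an immersion. It identifies only the parameters $s=\pm\frac12$, at which the tangent directions $(\mp3,-1)$ are distinct. So the curve has a single node.

\smallskip

\textit{Step 3: type $B_2$.} The positive coroots are $y_1\pm y_2$, $2y_1$ and $2y_2$. Up to scalars, the nonzero possibilities for $\bar\nu$ give the following equations.
\[
\begin{array}{lll}
\bar\nu&\text{equation}&\text{coordinates on the quotient}\\[2pt]
(\tfrac12,\tfrac12)&1& y_1+y_2,\ y_1y_2\\
(1,0)&y_1(4y_2^2-1)& y_1,\ y_2^2\\
(1,1)&y_1y_2(y_1+y_2)& y_1+y_2,\ y_1y_2
\end{array}
\]
The first curve is empty, and the other two are pairs of transverse lines. For $\bar\nu=0$, put $p_1=y_1^2+y_2^2$ and $p_2=y_1^2y_2^2$. The short and long roots contribute
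\[
16p_2-4p_1+1\qquad\text{and}\qquad(p_1-1)^2-4p_2,
\]
respectively. This line and this parabola meet transversally, at $p_1=\frac12$ and $p_1=\frac52$.

\smallskip

\textit{Step 4: type $G_2$.} Here $\bar\nu$ is either $0$ or a short root $\alpha$. In the second case, the equation is $\alpha^\vee(y)$, which is a coordinate on the quotient. In the first case, only short roots contribute. Their coroots are $\pm t_1,\pm t_2,\pm t_3$ with $t_1+t_2+t_3=0$, and the invariants are generated by $p_1=t_1^2+t_2^2+t_3^2$ and $p_2=(t_1t_2t_3)^2$. The equation is
\[
\textstyle\prod_i(t_i^2-1)=p_2-\tfrac14p_1^2+p_1-1,
\]
which defines a smooth curve.
\end{proof}

\section{Isomorphisms of family algebras}\label{sec3}

We first build the isomorphism for minuscule and nodal weights (Subsection \ref{construction}). Together with the obstructions of Section \ref{sec2}, it yields the results of the introduction (Subsection \ref{proofs}).

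\subsection{Minuscule and nodal weights}\label{construction}

In this subsection $\g$ is simple of rank $r$, and $\lambda$ is minuscule or nodal. All weight spaces of $V$ are then one-dimensional. Hence $E\otimes S=S^\Pi$, and $C$ and $Q$ are commutative subalgebras of $\F$. For more on the algebras $C$ of weight multiplicity free representations, see \cite{Panyushev}.

The minuscule case is the one treated in \cite{Hausel}*{\S4.1}. We include it for completeness.

\begin{lemma}\label{minuscule}
If $\lambda$ is minuscule, then $C=\F=Q$, and condition \textit{(3)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Every string has the form $\{\mu,s_\alpha\mu\}$, and $\alpha^\vee$ divides $f_\mu-f_{s_\alpha\mu}$ for every $f\in\F$. So $C=\F$ by Proposition \ref{center_C}. By Proposition \ref{properties_q}\textit{(1)} and induction on the degree, $Q=\F$. Since $\Pi=W\lambda$, we have $\F=S^{W_\lambda}$, and we can take $\Theta(f)(x)=f(x+\lambda/2)$.
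\end{proof}

Assume now that $\lambda$ is nodal. The set $\Pi$ is the union of two orbits $W\lambda$ and $W\nu$, and $\alpha_0=\lambda-\nu$ is a root orthogonal to $\nu$. Every string has at most three elements, and those with three elements are the $W$-translates of $\{\nu-\alpha_0,\nu,\lambda\}$. Let $H$ be the hyperplane $\alpha_0^\vee=0$. Up to a diagram automorphism and in the usual coordinates, the data are as follows.
\[
\begin{array}{llll}
\text{type}&\lambda&\nu&H\\[2pt]
A_n&2\varepsilon_1&\varepsilon_1+\varepsilon_2&x_1=x_2\\
B_n&\varepsilon_1&0&x_1=0\\
C_3&\varepsilon_1+\varepsilon_2+\varepsilon_3&\varepsilon_1&x_2+x_3=0\\
G_2&\text{the dominant short root}&0&\lambda^\perp
\end{array}
\]

\begin{lemma}\label{presentation}
The maps $c_\lambda:C\to S^{W_\lambda}$ and $c_\nu:C\to S^{W_\nu}$ are surjective. There are homogeneous elements $z_1,\dots,z_{r-1},u,v$ of $C$ such that $\ker c_\nu=uC$, $\ker c_\lambda=vC$ and
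\[
C=\C[z_1,\dots,z_{r-1},u,v]/(uv).
\]
\end{lemma}

\begin{proof}
We spell out Proposition \ref{center_C}. Strings with two elements impose no condition on $f\in\F$. For the string $\{\nu-\alpha_0,\nu,\lambda\}$, the condition on first differences says that $f_\lambda$ and $f_\nu$ agree on $H$. The second difference then vanishes on $H$ and is invariant under $s_{\alpha_0}$, so it is divisible by $(\alpha_0^\vee)^2$. Hence
\begin{equation}\label{fiber_product}
C=\{(f,g)\in S^{W_\lambda}\times S^{W_\nu}: f_{|H}=g_{|H}\}.
\end{equation}

We claim that $S^{W_\lambda}$ and $S^{W_\nu}$ restrict onto the same subalgebra $A$ of $\C[H]$, and that $A$ is a graded polynomial algebra in $r-1$ variables.
\begin{itemize}
\item In type $A_n$, the functions $x_3,\dots,x_{n+1}$ are coordinates on $H$, and $A$ consists of their symmetric polynomials. This is clear for $W_\nu$. The algebra $S^{W_\lambda}$ is generated by $x_1$ and the coefficients of $\prod_{j\geq2}(T-x_j)$, which restricts on $H$ to $(T-x_1)\prod_{j\geq3}(T-x_j)$.
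\item In type $B_n$, both images consist of the symmetric polynomials in $x_2^2,\dots,x_n^2$.
\item In type $C_3$, the generators $x_1$, $x_2^2+x_3^2$, $x_2^2x_3^2$ of $S^{W_\nu}$ restrict to $x_1$, $2x_2^2$, $x_2^4$. The elementary symmetric functions, which generate $S^{W_\lambda}$, restrict to $x_1$, $-x_2^2$, $-x_1x_2^2$. So $A=\C[x_1,x_2^2]$.
\item In type $G_2$, both groups contain an element acting by $-1$ on the line $H$, and both algebras contain the invariant quadratic form. So $A$ is the algebra of even polynomials on $H$.
\end{itemize}

The claim and (\ref{fiber_product}) show that $c_\lambda$ and $c_\nu$ are surjective. Lift homogeneous free generators of $A$ to homogeneous elements $z_1,\dots,z_{r-1}$ of $C$. The kernel of $S^{W_\lambda}\to A$ is a homogeneous prime ideal of height one, so it has a homogeneous generator $u_\lambda$. By induction on the degree, $S^{W_\lambda}$ is generated by $u_\lambda$ and the $c_\lambda(z_i)$, and these $r$ elements must be algebraically independent. Define $v_\nu\in S^{W_\nu}$ in the same way. The lemma follows from (\ref{fiber_product}), with $u=(u_\lambda,0)$ and $v=(0,v_\nu)$.
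\end{proof}

\begin{proposition}\label{nodal}
If $\lambda$ is nodal, then condition \textit{(3)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $\mu\in\{\lambda,\nu\}$. Since $c_\mu$ is surjective, Proposition \ref{properties_q}\textit{(1)} shows that $q_\mu$ maps the elements of $Q$ of order at most $k$ onto the elements of $S^{W_\mu}$ of degree at most $k$. We can therefore prescribe the lower order terms of $q_\mu(a)$ when choosing an element $a$ with a given symbol. In this way we find $\tilde z_i,\tilde u,\tilde v\in Q$, with principal symbols $z_i,u,v$, such that
\[
\gamma(\tilde z_i)=\gamma^0(z_i),\qquad q_\nu(\tilde u)=0,\qquad q_\lambda(\tilde v)=0.
\]
Then $\tilde u\tilde v=0$. By Lemma \ref{presentation}, there is a homomorphism $\Theta:C\to Q$ sending $z_i,u,v$ to $\tilde z_i,\tilde u,\tilde v$. It is filtered and induces the identity on associated graded algebras, so it is an isomorphism.

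The maps $\gamma\circ\Theta$ and $\gamma^0$ agree on the $z_i$ and both vanish on $v$. It remains to compare them on $u$. Taking symbols and using $\ker c_\nu=uC$, we get $\ker q_\nu=\tilde uQ$ by induction on the order. Hence $q_\lambda(\tilde u)$ divides $d_\lambda(Z_Q)$, and so it divides $e_\lambda$ by Proposition \ref{upper}. On the other hand, $u$ lies in the conductor of $C$ by (\ref{fiber_product}), so $e_\lambda^0$ divides $c_\lambda(u)$ by Proposition \ref{lower}. Now $c_\lambda(u)$ and $e_\lambda^0$ are the leading terms of $q_\lambda(\tilde u)$ and $e_\lambda$. Comparing degrees, we obtain $q_\lambda(\tilde u)=te_\lambda$ and $c_\lambda(u)=te_\lambda^0$ for some $t\in\C^\times$.

Finally, $\lambda$ is not the middle element of a string with three elements. So the second product in (\ref{short_e}) is empty for $e_\lambda$, and $e_\lambda(y-\lambda/2)=e^0_\lambda(y)$. This gives $\gamma(\tilde u)=\gamma^0(u)$.
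\end{proof}

\subsection{Proofs of the main results}\label{proofs}

We return to an arbitrary semisimple Lie algebra $\g$.

\begin{proof}[Proof of Theorem \ref{main}]
The implications \textit{(3)} $\Rightarrow$ \textit{(1)} $\Rightarrow$ \textit{(2)} are clear. The algebras $C$ and $Q$, with their grading and filtration and the maps $\gamma^0$ and $\gamma$, are the tensor products of those attached to the simple ideals of $\g$. So \textit{(4)} $\Rightarrow$ \textit{(3)} follows from Lemma \ref{minuscule} and Proposition \ref{nodal}.

Assume \textit{(2)}. By Proposition \ref{common}, some automorphism of $Y$ carries $D(Z_Q)$ to $D(Z_C)$. The first divisor is reduced by Proposition \ref{quantum_sing}, so the second is too, and every string has at most three elements by Proposition \ref{classical_sing}. Using the same two propositions again, we see that $D(Z_Q)$ is tame, hence that $D(Z_C)$ is tame, hence that $\Pi$ contains no bad weight. These two properties of $\Pi$ pass to the component of $\lambda$ on each simple ideal. Lemma \ref{classification} now gives \textit{(4)}.
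\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_formal}]
Isomorphic algebras are Morita equivalent, and Morita equivalent algebras are derived equivalent. A derived equivalence over $\C$ induces an isomorphism of centers \cite{Rickard}*{\S9}, which is condition \textit{(2)} of Theorem \ref{main}.

If condition \textit{(3)} holds, the composite of $\Theta$ with the inverse of the symmetrization map has the form $1+\sum_{k\geq1}\theta_k$, where $\theta_k$ lowers degrees by $k$. Then $1+\sum_k\hbar^k\theta_k$ is an isomorphism from the trivial deformation to $\sum_k\hbar^km_k$. Conversely, if this deformation is trivial, then $C$ and $Q$ are isomorphic by Lemma \ref{formal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_center}]
If $\lambda$ is minuscule, then $C=\F=Q$ as $R$-algebras, by Lemma \ref{minuscule} applied to each simple ideal.

Conversely, suppose that an isomorphism as in the statement exists. The quotient of $C$ by the ideal generated by the invariants of positive degree is graded, finite-dimensional and equal to $\C$ in degree $0$. It is therefore a local algebra. Hence $Q/\mathfrak{m}Q$ is a finite-dimensional local algebra for some maximal ideal $\mathfrak{m}$ of $R$, given by a point $x\in\h^*$. Evaluating $q$ at $x$ makes every $V_\nu$ a module over this quotient. A central element has a single eigenvalue on all these modules. By Proposition \ref{properties_q}\textit{(2)} applied to the Casimir element, the function $\nu\mapsto(x+\nu\,|\,x+\nu)$ is thus constant on $\Pi$. Its second difference along a root $\alpha$ is $2(\alpha|\alpha)\neq0$. So no string has three elements, and $\lambda$ is minuscule.
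\end{proof}

\appendix

\section{Representations with short strings and no bad weight}\label{appA}

This appendix contains the case analysis which produces the list (\ref{list}). Bad weights were introduced in Definition \ref{def_bad}.

\begin{lemma}\label{classification}
Let $\g$ be simple. If every string of $\Pi$ has at most three elements and $\Pi$ contains no bad weight, then $\lambda$ is minuscule or nodal.
\end{lemma}

\begin{proof}
We assume that $\lambda$ is not minuscule. Its largest pairing with a coroot is then equal to $2$.

\smallskip

\textit{Types $A$, $D$ and $E$.} Let $\mu\in\Pi$ be dominant and not minuscule, and suppose that its pairings with the simple coroots are at most $1$. Choose a positive root $\beta$ of minimal height with $\beta^\vee(\mu)=2$. It is not simple, so $\beta=\beta_1+\beta_2$ for two positive roots, and $\beta_1^\vee(\mu)=\beta_2^\vee(\mu)=1$ by minimality. The roots $\beta_1$ and $\beta_2$ span a Levi subsystem of type $A_2$, on which $\mu$ projects to $\beta$. Thus $\mu$ is bad, and no such $\mu$ exists.

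It follows that $\lambda=2\omega_i$ with $\omega_i$ minuscule. The weight $\lambda-\alpha_i\in\Pi$ is the sum of the fundamental weights at the neighbors of the node $i$, so it must be minuscule as well. Hence the node $i$ has at most one neighbor, whose fundamental weight is minuscule. This happens only in type $A_n$, with $i=1$ or $i=n$.

\smallskip

\textit{Type $B_n$, $n\geq2$.} We have $\lambda=\varepsilon_1+\dots+\varepsilon_k$ for some $k\geq1$. If $k\geq2$, then $\lambda$ projects to a long root of the subsystem of type $B_2$ in the span of $\varepsilon_1$ and $\varepsilon_2$. So $\lambda=\omega_1$.

\smallskip

\textit{Type $C_n$, $n\geq3$.} Either $\lambda=2\varepsilon_1$, or $\lambda=\varepsilon_1+\dots+\varepsilon_k$ with $k\geq2$. A weight whose coordinates include $1$, $0$ and $-1$ is bad, for the subsystem of type $A_2$ on the corresponding indices. The set $\Pi$ contains such a weight if $\lambda=2\varepsilon_1$ or $k<n$. If $k=n$, it contains $\varepsilon_1+\dots+\varepsilon_{n-2}$, and so it contains such a weight when $n\geq4$. This leaves $(C_3,\omega_3)$.

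\smallskip

\textit{Type $F_4$.} The weight $\lambda$ is nonzero and lies in the root lattice, so every short root belongs to $\Pi$. The two short simple roots span a Levi subsystem of type $A_2$, and their sum is a bad weight.

\smallskip

\textit{Type $G_2$.} The highest coroot is $2\alpha_1^\vee+3\alpha_2^\vee$, so $\lambda=\omega_1$.
\end{proof}

\section{Formal deformations of graded algebras}\label{appB}

We record a standard consequence of homogeneity, which was used for Corollary \ref{cor_formal}. Let $A=\bigoplus_{n\geq0}A_n$ be a graded $\C$-algebra, whose product $m_0$ is written as juxtaposition. Let $m=\sum_{k\geq0}m_k$ be another associative product on $A$, where $m_k$ lowers degrees by $k$. The deformation $m_\hbar=\sum_k\hbar^km_k$ is \textbf{trivial} if some $\C[[\hbar]]$-linear map $\varphi=1+\sum_{j\geq1}\hbar^j\varphi_j$ satisfies $\varphi(m_\hbar(a,b))=\varphi(a)\varphi(b)$.

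\begin{lemma}\label{formal}
If $m_\hbar$ is trivial, then the algebras $(A,m)$ and $(A,m_0)$ are isomorphic.
\end{lemma}

\begin{proof}
Suppose that $m_1=\dots=m_{k-1}=0$, and let $\varphi$ trivialize $m_\hbar$. If the first nonzero $\varphi_j$ has $j<k$, it is a derivation of $(A,m_0)$, and we replace $\varphi$ by $\exp(-\hbar^j\varphi_j)\circ\varphi$. After finitely many such steps we have $\varphi_j=0$ for $j<k$, and then
\[
m_k(a,b)=\varphi_k(a)b+a\varphi_k(b)-\varphi_k(ab).
\]
The same identity holds for the homogeneous component $\psi_k$ of degree $-k$ of $\varphi_k$. Transporting $m_\hbar$ by $1+\hbar^k\psi_k$, we obtain a trivial deformation of the same homogeneous form, in which $m_1=\dots=m_k=0$.

We repeat this for $k=1,2,\dots$ and set $\hbar=1$. The map $1+\psi_k$ does not raise degrees and is the identity in degrees less than $k$. Hence the composites $(1+\psi_k)\circ\dots\circ(1+\psi_1)$ stabilize on each element of $A$. Their limit is an isomorphism from $(A,m)$ to $(A,m_0)$.
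\end{proof}

\end{document}
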